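# Random supports for k-wise independence of growing order and positive cubature on homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many independent random points are needed before they can be given probability weights that integrate a $D$-dimensional space of functions exactly. For an invariant space on a compact homogeneous space, we show that the threshold for doing so with the origin interior to the convex hull is $(2+o(1))D$, unless the fourth moment of the reproducing kernel is within a polylogarithmic factor of its largest possible value. No central symmetry or bounded hypercontractive constant is assumed. On the cube $\{-1,1\}^n$, we prove that a random sample begins to support a $k$-wise independent distribution at size $(2+o(1))\sum_{j=1}^k\binom nj$, for every $k\le n/2-C\sqrt{n\log n}$. This determines the threshold in the problem of Austrin and Håstad through almost the whole range of orders below $n/2$. For growing $k$, earlier upper bounds exceeded it by an unbounded factor.

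*Key words.* Additive energy, $k$-wise independence, positive cubature, random convex hull, sharp threshold.

## 1. Introduction

Many problems ask whether a random sample can be reweighted to satisfy prescribed moment equations exactly. Such weights give positive cubature formulas [Hayakawa (2021)], and they must exist for an empirical likelihood to be positive [Owen (2001)]. When the equations concern all monomials of degree at most $k$ on the Boolean cube, the weights form a $k$-wise independent distribution. Whether a predicate supports such a distribution is a basic criterion for the hardness of constraint satisfaction [Austrin and Mossel (2009), Kothari et al. (2017)].

Geometrically, the question is whether the convex hull of $N$ random vectors in $\mathbb R^D$ contains the origin. For symmetric vectors in general position, Wendel (1962) computed this probability, and its transition is at $N=2D$. Tikhomirov (2023) extended the result to independent symmetric coordinates that may be discrete. Wagner and Welzl (2001) showed that no absolutely continuous law does better than a symmetric one.

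Vectors of monomials are neither symmetric nor made of independent coordinates, and much less is known for them. For fixed $k$, Austrin and Håstad (2011) proved that $c_kn^k\log n$ random vertices of the cube support a $k$-wise independent distribution, and that $c_k'n^k$ do not. They removed the logarithm for $k\le2$. Hayakawa, Lyons and Oberhauser (2023) and Hayakawa, Oberhauser and Lyons (2023) bounded the sample size through moment comparison, which gives $O(8^kD)$ on the cube. The $L_1$ sampling methods of Talagrand (1990) and Cohen and Peng (2015) lead to bounds of order $D\log D$. To our knowledge, even the order of the threshold was open when $k$ grows.

This paper makes two contributions. First, we show that the threshold is $2D$ on every homogeneous space that satisfies one weak condition on its reproducing kernel. The condition allows the ratio $\|f\|_4^4/\|f\|_2^4$ to be as large as $D$ divided by a power of $\log D$, and it cannot be dropped. Second, we treat the cube for all $k\le n/2-C\sqrt{n\log n}$. Here we also exclude the possibility, special to discrete samples, that the origin lies on the boundary of the hull below the threshold.

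The main difficulty is exactness. When $k$ is proportional to $n$, a polynomial can be concentrated on an exponentially small part of the cube, so weights that are nearly correct in mean square do not rule out a separating polynomial. We address this by selecting the sample from a large pool with Gaussian variables, which makes Gaussian concentration available for local statistics. These statistics let us bound the cone of separating functions in the $L_1$ norm.

Several ingredients are borrowed. The leave-one-out approximation by a proximal map follows El Karoui et al. (2013). The normal approximation is the second-order Poincaré inequality of Chatterjee (2009). The final symmetrization is in the spirit of Mendelson (2015). For universality of other random convex problems, see Montanari and Saeed (2022) and, for ellipsoid fitting, Koehler and Sohn (2026).

Section 2 gives the construction and the general theorems. Section 3 applies them to the cube, to character sums and to spheres. Section 4 discusses what remains open, and Section 5 contains the proofs.

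## 2. Main results

### 2.1. Methods

Let $(\Omega,\mu)$ be a probability space. Let $\mathcal H$ be a $D$-dimensional space of real functions with mean zero, with orthonormal basis $f_1,\dots,f_D$. Put
$$
K(x,y)=\sum_{j=1}^Df_j(x)f_j(y),\qquad a(x)=D^{-1/2}\big(f_1(x),\dots,f_D(x)\big)^{\mathrm T}.
$$
Let $X_1,\dots,X_N$ be independent with law $\mu$. We say that the sample *supports* $\mathcal H$ if there are weights $w_i\ge0$ with $\sum_iw_i=1$ and $\sum_iw_if(X_i)=0$ for all $f\in\mathcal H$. Equivalently, $0\in\operatorname{conv}\{a(X_i)\}$.

The sample *properly supports* $\mathcal H$ if $0$ is an interior point of this hull. Equivalently, no nonzero $f\in\mathcal H$ is nonnegative at every $X_i$. In that case all the weights can be taken positive.

We study these events through an auxiliary convex problem. Set
$$
\ell=\log D,\qquad \varepsilon=\ell^{-2},\qquad \tau=\ell^{-12},\qquad B=\ell^{6},\qquad m=D^{10}.
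$$
Fix a smooth nondecreasing function $\psi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Take independent variables
$$
x_1,\dots,x_m\sim\mu,\qquad \gamma_1,\dots,\gamma_m\sim N(0,1),\qquad \zeta\sim N(0,I_D).
$$
We call $x_1,\dots,x_m$ the *pool* and write $a_i=a(x_i)$. For $\alpha\in[1,3]$, choose $z$ such that $\mathbb P(\gamma_1>z)=\alpha D/m$. For large $D$ we have $1\le z\le5\sqrt\ell$. Define
$$
I=\{i:\gamma_i>z\},\qquad \omega_i^{(j)}=\psi\big(z(\gamma_i-z)/\varepsilon-j\big)\quad(j=0,1,2),\qquad \omega_i=\omega_i^{(0)}.
$$
Given $I$, the points indexed by $I$ are an independent sample from $\mu$. The usual bound on the normal hazard rate gives
$$
\mathbb P\big(\omega_1^{(j)}=1\mid 1\in I\big)\ge1-2(j+1)\varepsilon. \tag{2.1}
$$

Let $\rho_0(t)=B\int_t^\infty\psi(-y/\tau)\,dy$. This convex function vanishes on $[0,\infty)$ and has slope $-B$ on $(-\infty,-\tau]$. The penalty $\rho$ will be either $\rho_0$ or $s\rho_0(\cdot-2\tau)$ with $0\le s\le1$. Let $u$ minimize
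$$
J(v)=\tfrac12|v-\zeta|^2+\sum_{i\in I}\omega_i\rho(\langle a_i,v\rangle).
$$
With $t_i=\langle a_i,u\rangle$, the minimizer satisfies
$$
\zeta-u=\sum_{i\in I}\omega_i\rho'(t_i)a_i. \tag{2.2}
$$
Write $G=\{\nabla^2J(u)\}^{-1}$, so that $0\prec G\preceq I_D$, and put
$$
h(x)=\langle a(x),u\rangle,\quad g(x)=a(x)^{\mathrm T}Ga(x),\quad q=\frac{\mathbb E|u|^2}{D},\quad \chi=\frac{\mathbb E\operatorname{tr}G}{D}.
$$
For $w\in[0,1]$, let $p_w(y)$ be the unique solution $p$ of $p+\chi w\rho'(p)=y$. Then $0<p_w'\le1$.

### 2.2. Theoretical properties

We consider sequences of spaces with $D\to\infty$. Throughout, $Q$ is a sufficiently large absolute constant. We use the following conditions.

**(A.1)** A compact group acts continuously and transitively on the compact space $\Omega$ and preserves $\mu$. The space $\mathcal H$ consists of continuous functions and is invariant under the action.

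**(A.2)** The number $\kappa=D^{-3}\int K(x,y)^4\,d\mu(y)$ satisfies $\kappa\le(\log D)^{-Q}$.

**(A.3)** There is a continuous invariant kernel $L$ with $L(x,\cdot)\in\mathcal H$ and $L(x,x)=1$, such that
$$
D\int L(x,y)^2\,d\mu(y)\le(\log D)^2,\qquad \mathbb P\{L(X_1,X_2)<-(\log D)^{-Q}\}=o(D^{-2}).
$$

Condition (A.1) implies that $K(x,x)=D$ and that $\kappa$ does not depend on $x$. One always has $D^{-1}\le\kappa\le1$, so (A.2) asks only for a polylogarithmic gain over the trivial bound. Condition (A.3) is needed only to exclude the boundary of the hull. It prevents, for example, antipodal pairs of sample vectors.

We write $A\lesssim A'$ if $A\le\ell^CA'$ for large $D$, where $C$ is absolute and does not depend on $Q$. A quantity is *negligible*, written $\mathfrak n$, if it is $O(\ell^{C-cQ})$ for absolute constants $C,c>0$ that do not depend on $Q$. Only finitely many such bounds occur. We may therefore choose $Q$ last, so that each is smaller than any power of $\ell^{-1}$ that the argument requires. The letter $Z$ denotes a standard normal variable.

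**Proposition 1.** *Assume (A.1)–(A.2). For every $x$, we have $\mathbb Eh(x)=0$, $\mathbb Eh(x)^2=q\ge\chi^2$ and $\mathbb Eg(x)=\chi$. Moreover,*
$$
\mathbb E\{g(x)-\chi\}^2=\mathfrak n,\qquad \mathbb E\varphi(h(x))=\mathbb E\varphi(\sqrt qZ)+\mathfrak n
$$
*for every $\varphi$ whose supremum norm and Lipschitz constant are $\lesssim1$.*

Thus the solution is approximately normal at a new point, even though linear functionals of $a(X_1)$ can be far from normal. A superscript minus will denote a quantity computed after deleting the first pool point.

**Proposition 2.** *Assume (A.1)–(A.2). Uniformly in $\gamma_1$,*
$$
\mathbb E\big[\{t_1-p_{\omega_1}(h^-(x_1))\}^2\mid\gamma_1\big]=\mathfrak n. \tag{2.3}
$$
*If $W$ is independent of $Z$ and has the law of $\omega_1$ given $1\in I$, then*
$$
1-\chi=\alpha\,\mathbb E\{1-p_W'(\sqrt qZ)\}+\mathfrak n. \tag{2.4}
$$

The constant $2$ comes from (2.4). Unless $\chi$ is very small, the expectation on the right is close to $\mathbb P(Z<0)=1/2$. To state the consequence for $\alpha>2$, define
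$$
[f]=\int|\langle a(x),f\rangle|\,d\mu(x),\qquad \mathcal C=\{f\in\mathbb R^D:\langle a_i,f\rangle\ge0\text{ for all }i\in I\}.
$$

**Proposition 3.** *Assume (A.1)–(A.2) and let $\alpha=2+1/(2\ell)$. Then*
$$
\mathbb E\sup\{\langle\zeta,f\rangle:f\in\mathcal C,\ [f]\le1\}\le3D\ell^{-4}.
$$

Since the normalization is in $L_1$, this bound also controls highly localized functions. A small additional sample then removes the whole cone.

**Theorem 1.** *Assume (A.1)–(A.2).*

(i) *If $N\ge2D+D/\log D$, the sample properly supports $\mathcal H$ with probability $1-O\{(\log D)^{-3/2}\}$.*

(ii) *If $N\le2D-D/\log D$, the probability that it properly supports $\mathcal H$ tends to zero.*

Part (ii) is a direct consequence of Wagner and Welzl (2001). The new assertion is part (i).

The theorem is false with any exponent $Q<1$ in (A.2). To see this, let $\Omega$ be a disjoint union of $D/d$ copies of the sphere $S^{d-1}$, and let $\mathcal H$ consist of the functions that are linear on each copy. Then $\kappa=3/(d+2)$. Proper support requires every copy to be sampled, which takes about $(D/d)\log(D/d)$ points. This is not $O(D)$ when $d=o(\log D)$.

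For $\alpha<2$, the auxiliary problem separates almost all sample points from the origin.

**Proposition 4.** *Assume (A.1)–(A.2). Let $\alpha=2-1/(2\ell)$ and $\rho=\rho_0(\cdot-2\tau)$. Then $\mathbb P(t_1<3\tau/4\mid\gamma_1)=\mathfrak n$, uniformly over the values of $\gamma_1$ for which $\omega_1=1$.*

The kernel in (A.3) lets us correct all the remaining points at once.

**Theorem 2.** *Assume (A.1)–(A.3) and let $N\le2D-D/\log D$. With probability tending to one, some $f\in\mathcal H$ is strictly positive at every sample point. In particular, the sample does not support $\mathcal H$.*

## 3. Applications to some special spaces

### 3.1. Limited independence on the cube

A distribution on $\{-1,1\}^n$ is *$k$-wise independent* if every $k$ of its coordinates are uniformly distributed on $\{-1,1\}^k$. This holds exactly when the monomials $x^A=\prod_{i\in A}x_i$ have mean zero for $1\le|A|\le k$. We take $\mathcal H$ to be their span.

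**Theorem 3.** *There is an absolute constant $C_0$ with the following property. Let*
$$
1\le k=k(n)\le\frac n2-C_0\sqrt{n\log n},\qquad D=\sum_{j=1}^k\binom nj .
$$
*As $n\to\infty$, the probability that $N$ independent uniform vertices of $\{-1,1\}^n$ contain the support of a $k$-wise independent distribution tends to*
$$
\begin{cases}1,& N\ge2D+D/\log D,\\[2pt] 0,& N\le2D-D/\log D.\end{cases}
$$

Austrin and Håstad (2011) locate the threshold for fixed $k$, up to constants that depend on $k$ and, for $k\ge3$, a logarithm. For growing $k$, the bounds described in Section 1 lose a factor of order $\min(8^k,\log D)$. This factor is of order $n$ when $k$ is proportional to $n$. Theorem 3 shows that no such loss occurs and identifies the constant. Some restriction on $k$ is necessary: at $k=n$ every vertex must be drawn, which takes about $D\log D$ points.

### 3.2. Characters and additive energy

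Let $\Xi$ be a finite set of nontrivial characters of a compact abelian group, closed under conjugation. Let $\mathcal H$ be the real functions in its span, so that $D=|\Xi|$. Expanding $K^4$ gives $\kappa=\mathcal E(\Xi)/D^3$, where
$$
\mathcal E(\Xi)=\#\{(\xi_1,\xi_2,\xi_3,\xi_4)\in\Xi^4:\xi_1\xi_2=\xi_3\xi_4\}
$$
is the additive energy. Theorem 1 gives the following.

**Corollary 1.** *If $\mathcal E(\Xi)\le D^3/(\log D)^Q$, the threshold for proper support is $(2+o(1))D$.*

When $\Xi$ consists of all nontrivial characters of a finite group, the energy has the maximal order $D^3$ and the threshold is about $D\log D$.

### 3.3. Weighted spherical designs

Let $\mathcal H$ consist of the mean-zero polynomials of degree at most $t$ on $S^{d-1}$, where $1\le t\le d/200$. A spherical harmonic of degree $j$ satisfies $\|Y\|_4\le3^{j/2}\|Y\|_2$ [Duoandikoetxea (1987)]. Summing over $j$ gives $\kappa\le t^29^t/D\le36^t/D$. Since $D\ge\binom dt\ge200^t$, we obtain $\kappa\le D^{-1/4}$.

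**Corollary 2.** *For $1\le t\le d/200$ and $d\to\infty$, a sample of $2D+D/\log D$ or more uniform points on $S^{d-1}$ carries a positively weighted spherical $t$-design with probability tending to one.*

## 4. Discussion

We have shown that Wendel's threshold persists on homogeneous spaces unless the fourth moment of the kernel is nearly maximal. Three questions remain. We have not optimized $Q$, and the example after Theorem 1 shows only that it cannot be below one. Our transition window has width $D/\log D$, whereas Wendel's formula has a window of order $\sqrt D$. Finally, Theorem 3 does not describe the orders $k>n/2-C_0\sqrt{n\log n}$.

## 5. Proofs

Throughout, $D$ is large and $\eta=\ell^{-Q/3}$. The norm $\|\cdot\|_p$ of a random variable is taken over all the randomness, and $\nabla$ is the gradient in $(\zeta,\gamma)$.

By (A.1), $|a(x)|=1$, $\int a\,d\mu=0$ and $\int aa^{\mathrm T}d\mu=I_D/D$. The group acts orthogonally on the vectors $a(x)$, and acting simultaneously on the pool and on $\zeta$ preserves their law. Consequently, the laws of the quantities indexed by a fixed $x$ below do not depend on $x$. Their expectations equal their averages over $x$. We refer to this fact as *homogeneity*.

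Put $S=1+\|\sum_{i\in I}a_ia_i^{\mathrm T}\|$, and note that $|I|\le DS$. The matrix Chernoff inequality [Tropp (2012)] gives $\mathbb P(S-1\ge y)\le D(3e/y)^y$ for $y\ge3e$. Hence
$$
\|S\|_p\le C(\ell+p). \tag{5.1}
$$

### 5.1. Three lemmas

**Lemma 1.** *For $v\in\mathbb R^D$ and $w\in L_2(\mu)$,*
$$
\int\langle a,v\rangle^4d\mu\le\frac{\eta|v|^4}{D},\qquad \Big|D\int w\,a\,d\mu\Big|^2\le D\int w^2d\mu,\qquad |v|\le D[v].
$$

*Proof.* Let $|v|=1$, $V=\langle a,v\rangle^2$, $m_4=\int V^2d\mu$ and $T=\int Vaa^{\mathrm T}d\mu$. Then $m_4=v^{\mathrm T}Tv$. Applying Cauchy–Schwarz in $y$,
$$
m_4^2\le\operatorname{tr}T^2=\iint V(x)V(y)\langle a(x),a(y)\rangle^2d\mu(y)\,d\mu(x)\le D^{-1}m_4^{1/2}(\kappa/D)^{1/2}.
$$
Thus $m_4\le\kappa^{1/3}/D\le\eta/D$. The second claim is Bessel's inequality. The third follows from $|v|^2=D\int\langle a,v\rangle^2d\mu\le D|v|[v]$. ∎

Let $\mathcal P$ be the σ-field generated by the pool. Call a random variable $F$ *admissible* if it has three properties:

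- it is smooth in $(\zeta,\gamma)$;
- it does not depend on $x_i$ when $i\notin I$;
- replacing one $x_i$ changes it by at most $D^2(1+|\zeta|+|I|)$.

Since $J$ is 1-strongly convex, replacing one $x_i$ moves $u$ by at most $2B$. Also $|u|\le|\zeta|+B|I|$ by (2.2). Therefore $h(x)$, $h(x)^2$ and $g(x)$ are admissible.

**Lemma 2.** *If $F$ is admissible and $2\le p\le\ell$, then*
$$
\|\mathbb E(F\mid\mathcal P)-\mathbb EF\|_p\lesssim D^{-1},\qquad \|F-\mathbb EF\|_p\lesssim\big\||\nabla F|\big\|_p+D^{-1}.
$$

*Proof.* Replacing $x_i$ changes $\mathbb E(F\mid\mathcal P)$ by at most
$$
D^2\,\mathbb E\{1_{i\in I}(1+|\zeta|+|I|)\}\le15D^4/m.
$$
The bounded differences inequality bounds the first norm by $C\sqrt p\,D^4/\sqrt m=C\sqrt p/D$. For the second, apply conditionally on $\mathcal P$ the Gaussian inequality $\|F-\mathbb EF\|_p\le C\sqrt p\,\||\nabla F|\|_p$ of Pisier (1986). ∎

Define $Y(x)=\sum_{i\in I}\langle a_i,Ga(x)\rangle^4$. Lemma 1 gives $\int Y\,d\mu\le\eta|I|/D\le\eta S$. By homogeneity and (5.1), for each fixed $j$,
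$$
\mathbb E\{S^jY(x)\}\lesssim\eta. \tag{5.2}
$$

**Lemma 3.** *Let dots denote derivatives along a straight line of unit speed in $(\zeta,\gamma)$. Then*
$$
|\dot u|\lesssim S^{1/2},\qquad \sum_{i\in I}\dot t_i^2\lesssim S^2,\qquad |\ddot h(x)|\lesssim S^2Y(x)^{1/4},\qquad |\dot g(x)|\lesssim SY(x)^{1/2}.
$$

*Proof.* The minimizer is smooth by the implicit function theorem. The derivatives $\omega_i',\omega_i''$ with respect to $\gamma_i$ vanish for $i\notin I$. They and $\rho',\rho'',\rho'''$ are $\lesssim1$ in absolute value. Differentiating (2.2) gives
$$
\dot u=G\Big\{\dot\zeta-\sum_{i\in I}\omega_i'\dot\gamma_i\rho'(t_i)a_i\Big\},
$$
which proves the first two bounds. Differentiating again gives $\ddot u=-G\sum_{i\in I}c_ia_i$, where
$$
c_i=\omega_i\rho'''(t_i)\dot t_i^2+2\omega_i'\rho''(t_i)\dot\gamma_i\dot t_i+\omega_i''\rho'(t_i)\dot\gamma_i^2 .
$$
We have $\sum|c_i|\lesssim S^2$ and $\max_{i\in I}|\langle a_i,Ga(x)\rangle|\le Y(x)^{1/4}$, which proves the third bound. Finally,
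$$
\dot g(x)=-\sum_{i\in I}\{\omega_i'\dot\gamma_i\rho''(t_i)+\omega_i\rho'''(t_i)\dot t_i\}\langle a_i,Ga(x)\rangle^2,
$$
and Cauchy–Schwarz proves the fourth. ∎

### 5.2. Proof of Proposition 1

The three expectations follow from homogeneity. Since $\partial u/\partial\zeta=G$, Gaussian integration by parts gives
$$
\mathbb E\langle\zeta,u\rangle=\chi D. \tag{5.3}
$$
Thus $\chi^2\le q$. Lemmas 2 and 3 and (5.2) show that $\mathbb E\{g(x)-\chi\}^2=\mathfrak n$.

We next use Theorem 2.2 of Chatterjee (2009). It states that a $C^2$ function $F$ of a standard Gaussian vector, with finite fourth moment and variance $\sigma^2$, satisfies
$$
d_{TV}\{F,N(\mathbb EF,\sigma^2)\}\le\frac{2\sqrt5\,e_1e_2}{\sigma^2},\qquad e_1^4=\mathbb E|\nabla F|^4,\quad e_2^4=\mathbb E\|\nabla^2F\|_{\mathrm{op}}^4 .
$$
If $\sigma\le(e_1e_2)^{1/4}$, both laws are within $\sigma$ of their mean in $L_1$. Otherwise the displayed bound is at most $2\sqrt5(e_1e_2)^{1/2}$. In either case, the expectations of $\varphi$ under the two laws differ by $\lesssim(e_1e_2)^{1/4}$.

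Apply this to $h(x)$ conditionally on $\mathcal P$. By Hölder's inequality, Lemma 3 and (5.2),
$$
\mathbb E(e_1e_2)^{1/4}\lesssim(\mathbb ES^2)^{1/16}\{\mathbb ES^8Y(x)\}^{1/16}\lesssim\eta^{1/16}.
$$
By Lemma 2, the conditional mean and variance of $h(x)$ differ negligibly in $L_1$ from $0$ and $q$. The Wasserstein distance between $N(b,\sigma^2)$ and $N(0,q)$ is at most $|b|+|\sigma^2-q|^{1/2}$, which completes the proof. ∎

### 5.3. Proof of Proposition 2

The deleted system is independent of $(x_1,\gamma_1)$. It has the law of the full system conditioned on $\gamma_1\le z$, an event of probability at least $1-3D^{-9}$. Hence Proposition 1's two approximations, and all our upper bounds on moments, hold for it with the same $q$ and $\chi$.

Write $w=\omega_1$, $h^-=h^-(x_1)$ and $g^-=g^-(x_1)$. Define
$$
y=p_w(h^-),\qquad \xi=w\rho'(y),\qquad \tilde u=u^--\xi G^-a_1 .
$$
Taylor's formula and $|\xi|\le B$ give
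$$
\nabla J^-(\tilde u)=-\xi a_1+R,\qquad |R|\lesssim\{S^-Y^-(x_1)\}^{1/2}.
$$
Since $h^-=y+\chi\xi$, we also have $\langle a_1,\tilde u\rangle=y+\xi(\chi-g^-)$. Therefore
$$
|\nabla J(\tilde u)|\lesssim\{S^-Y^-(x_1)\}^{1/2}+|g^--\chi| .
$$
Strong convexity gives $|u-\tilde u|\le|\nabla J(\tilde u)|$, so the same bound holds for $|t_1-y|$. Now (5.2) and Proposition 1 prove (2.3).

Put $F_w=w\rho'\circ p_w$. Then $\chi F_w'=1-p_w'$, and $F_w'$ has supremum norm and Lipschitz constant $\lesssim1$. Take the inner product of (2.2) with $\zeta$, and use (5.3), exchangeability and (2.3):
$$
1-\chi=\alpha\,\mathbb E\{\omega_1\rho'(t_1)\langle a_1,\zeta\rangle\mid1\in I\}=\alpha\,\mathbb E\{F_W(h^-)\langle a_1,\zeta\rangle\}+\mathfrak n .
$$
Integration by parts in $\zeta$ turns the last expectation into $\mathbb E\{F_W'(h^-)g^-\}$. By Proposition 1, this equals $\chi\,\mathbb EF_W'(\sqrt qZ)+\mathfrak n$, which proves (2.4). ∎

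### 5.4. Proof of Proposition 3

Take $\rho=\rho_0$.

*Step 1: the solution is small.* Since $t\rho'(t)\ge0$, equations (2.2) and (5.3) imply $q\le\chi$. Suppose that $\chi\ge\ell^{-10}$. Then $\tau/\sqrt q\le\varepsilon$ and $\chi B\ge\ell\sqrt q$.

If $-\chi B\le y\le0$, then $p_1(y)\in[-\tau,0]$. Also $y\{y-p_1(y)\}\ge0$ for every $y$. Integration by parts therefore gives
$$
\mathbb E\{1-p_1'(\sqrt qZ)\}=\frac{\mathbb E[Z\{\sqrt qZ-p_1(\sqrt qZ)\}]}{\sqrt q}\ge\mathbb E\big(Z^2-\varepsilon|Z|;\,-\ell\le Z\le0\big)\ge\tfrac12-2\varepsilon .
$$
By (2.1) and (2.4), $1\ge\alpha(1-2\varepsilon)(\frac12-2\varepsilon)-|\mathfrak n|$. This is false, because $\alpha=2+1/(2\ell)$ and $\varepsilon=\ell^{-2}$. Hence $q\le\chi<\ell^{-10}$.

*Step 2: its large values have a small projection.* Let $\theta=\ell^{-4}$. Choose a smooth $r$ that vanishes on $[-\theta,\theta]$ and satisfies $0\le r'\le1$ and $|t-r(t)|\le2\theta$. Choose a smooth $\beta:\mathbb R\to[0,1]$ that vanishes for $|t|\le\theta/2$, equals one for $|t|\ge\theta$, and has $|\beta'|\lesssim1$. Define
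$$
v=D\int r(h(y))\,a(y)\,d\mu(y),\qquad F(x)=\langle a(x),v\rangle,
$$
$$
\Lambda(x)=D\int\beta(h(y))\langle a(x),a(y)\rangle^2d\mu(y).
$$
By homogeneity, Proposition 1 and Step 1,
$$
\mathbb EF(x)=0,\qquad \mathbb E\Lambda(x)=\mathbb E\beta(h(x))=\mathfrak n .
$$
Regard $F$ and $\Lambda$ as functions of $u$. The second inequality of Lemma 1 gives
$$
|\nabla_uF(x)|^2\le\Lambda(x)\le1,\qquad |\nabla_u\Lambda(x)|^2\lesssim\kappa\le\eta .
$$
In particular, both are admissible. Lemmas 2 and 3 and (5.1) first give $\|\Lambda(x)\|_\ell=\mathfrak n$. Applying them again,
$$
\|F(x)\|_\ell\lesssim\|S\|_\ell^{1/2}\|\Lambda(x)\|_\ell^{1/2}+D^{-1}=\mathfrak n. \tag{5.4}
$$

*Step 3: duality.* Let $f\in\mathcal C$ with $[f]\le1$. By (2.2) and $\rho'\le0$,
$$
\langle\zeta,f\rangle\le\langle u,f\rangle=D\int h\,\langle a,f\rangle\,d\mu\le2\theta D+\langle v,f\rangle .
$$
Lemma 1 gives $|\langle a,f\rangle|\le D$. By interpolation, the $L_{\ell/(\ell-1)}(\mu)$ norm of $\langle a,f\rangle$ is at most $D^{1/\ell}=e$. Consequently,
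$$
\langle v,f\rangle=D\int F\,\langle a,f\rangle\,d\mu\le eD\Big(\int|F|^\ell d\mu\Big)^{1/\ell}.
$$
The right side does not depend on $f$. Taking expectations and using (5.4) proves the proposition. ∎

### 5.5. Proof of Theorem 1

For (i), take $\alpha=2+1/(2\ell)$. Draw $N'=\lceil\varepsilon D\rceil$ further independent points, with vectors $a_j'$. Let $\mathcal T=\{f\in\mathcal C:[f]\le1\}$ and $y_-=\max(-y,0)$. Since the functions have mean zero, $\int\langle a,f\rangle_-d\mu=[f]/2$. Put
$$
\Delta=\sup_{f\in\mathcal T}\Big\{\frac{[f]}2-\frac1{N'}\sum_{j=1}^{N'}\langle a_j',f\rangle_-\Big\}\ge0 .
$$
Condition on $\mathcal C$, which is independent of $\zeta$. Apply symmetrization, the contraction principle, and comparison of Rademacher with Gaussian averages [Ledoux and Talagrand (1991), Chapters 4 and 6]. The resulting Gaussian vector has covariance $\sum_ja_j'a_j'^{\mathrm T}$, which is dominated by its norm times $I_D$. Matrix Chernoff and Proposition 3 now give
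$$
\mathbb E\Delta\le\frac C{N'}\,\mathbb E\Big\|\sum_ja_j'a_j'^{\mathrm T}\Big\|^{1/2}\,\mathbb E\sup_{f\in\mathcal T}\langle\zeta,f\rangle\le\frac{C\ell^{1/2}\ell^{-4}}{\varepsilon}=C\ell^{-3/2}.
$$

If some nonzero $f\in\mathcal C$ is also nonnegative on all the $a_j'$, then $\Delta\ge1/2$. So the combined sample properly supports $\mathcal H$ with probability $1-O(\ell^{-3/2})$. By Chebyshev's inequality, $|I|+N'\le N$ with probability $1-O(\ell^2/D)$. Given its size, the combined sample is independent with law $\mu$, and adding points preserves proper support. This proves (i).

For (ii), Wagner and Welzl (2001) proved that $N$ independent vectors with a common absolutely continuous law in $\mathbb R^D$ satisfy
$$
\mathbb P(0\in\operatorname{conv})\le\mathbb P\{\operatorname{Bin}(N-1,\tfrac12)\ge D\}.
$$
Containing the origin in the interior is an open condition. Adding vanishing Gaussian noise and using Fatou's lemma extends the bound to that event for every law. The right side tends to zero when $N\le2D-D/\ell$. ∎

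### 5.6. Proof of Proposition 4

For the penalty $s\rho_0(\cdot-2\tau)$, the value $\chi(s)$ is continuous in $s$ by dominated convergence, and $\chi(0)=1$. Suppose that $\chi(s)=\varepsilon$ for some $s$. Then $\sqrt q\ge\varepsilon$. Since $p_w'(y)=1$ for $y\ge2\tau$, equation (2.4) yields
$$
1-\varepsilon\le\Big(2-\frac1{2\ell}\Big)\Big(\frac12+\frac\tau\varepsilon\Big)+\mathfrak n,
$$
which is false. Hence $\chi(1)>\varepsilon$.

Now take $s=1$. We have $\rho(0)\le2\tau B\le1$. The inequality $J(u)\le J(0)$ then gives $|u|^2\le4|\zeta|^2+4|I|$, so $q\le12$.

Finally, $p_1(y)\ge\tau$ whenever $y\ge\tau-\chi B$, and $\chi B\ge\ell^4$. By Proposition 1, the probability that $p_1(h^-(x_1))<\tau$ is negligible. Equation (2.3) and Chebyshev's inequality complete the proof. ∎

### 5.7. Proof of Theorem 2

Use the parameters of Proposition 4. By (A.3), $L(x,y)=\langle b(x),a(y)\rangle$ with $|b(x)|\le\ell$.

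*Step 1: the correction.* Lemmas 2 and 3 give $\|h(x)\|_\ell\lesssim1$. Strong convexity gives $|u-u^-|\le B$, so $|t_1-h^-(x_1)|\le B$. Markov's inequality and a union bound show that, with probability tending to one,
$$
\max_{i\in I}|t_i|\le M, \tag{5.5}
$$
where $M=\ell^C$ for an absolute constant $C$.

Choose a smooth $r:\mathbb R\to[0,2M]$ such that $|r'|\le1$, $r=0$ on $[\tau/4,\infty)$, and $t+r(t)\ge\tau/8$ for $t\ge-M$. Choose a smooth $\beta:\mathbb R\to[0,1]$ that equals one for $t\le\tau/2$, vanishes for $t\ge3\tau/4$, and has $|\beta'|\lesssim1$. Put $\lambda=\eta^{1/8}$ and $L_0=L\,1_{\{|L|\le\lambda\}}$, and define
$$
F(x)=\sum_{i\in I}\omega_i^{(2)}r(t_i)L_0(x_i,x),\qquad \Lambda(x)=\sum_{i\in I}\omega_i^{(1)}\beta(t_i)L_0(x_i,x)^2 .
$$
They are bounded by $2M|I|$ and $|I|$, respectively, and are admissible.

*Step 2: its effect at a fixed point.* Homogeneity and Proposition 4 give $\mathbb E\Lambda(x)=\mathfrak n$. Since $L(x_i,\cdot)$ has mean zero, Lemma 1 gives
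$$
\Big|\int L_0(x_i,x)\,d\mu(x)\Big|\le\lambda^{-3}\int L(x_i,x)^4d\mu(x)\le\frac{\ell^4\eta^{5/8}}D .
$$
Homogeneity therefore gives $\mathbb EF(x)=\mathfrak n$.

The variable $T(x)=\sum_{i=1}^m1_{i\in I}L_0(x_i,x)^2$ is a sum of independent terms in $[0,1]$. By homogeneity its mean is at most $3\ell^2$. Hence $\|T(x)\|_\ell\lesssim1$.

Wherever $\omega_i^{(2)}$ or its derivative is nonzero, $\omega_i^{(1)}=1$. Wherever $r$ or $r'$ is nonzero, $\beta=1$. Lemma 3 and Cauchy–Schwarz thus yield
$$
|\nabla\Lambda(x)|\lesssim S\lambda\,T(x)^{1/2},\qquad |\nabla F(x)|\lesssim S\,\Lambda(x)^{1/2}.
$$
Applying Lemma 2 first to $\Lambda$ and then to $F$, we obtain
$$
\|\Lambda(x)\|_\ell+\|F(x)\|_\ell=\mathfrak n. \tag{5.6}
$$

*Step 3: its effect at the sample points.* The choice of $r$ and $\beta$ implies
$$
|r(t+\delta)-r(t)|\le\beta(t)|\delta|+4\delta^2/\tau\qquad(t,\delta\in\mathbb R).
$$
Moreover, $L_0(x_1,x_1)=0$ and $\sum_{i\in I\setminus\{1\}}(t_i-t_i^-)^2\le B^2S^-$. It follows that
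$$
|F(x_1)-F^-(x_1)|\lesssim\{S^-\Lambda^-(x_1)\}^{1/2}+\lambda S^-.
$$
Apply (5.6) to the deleted system, which is independent of $(x_1,\gamma_1)$. This gives $\mathbb E(|F(x_1)|^\ell\mid\gamma_1)\le|\mathfrak n|^\ell$. Thus, for large $Q$,
$$
\mathbb P\Big\{\max_{i\in I}|F(x_i)|>\frac\tau{16}\Big\}\le3D\Big(\frac{16|\mathfrak n|}\tau\Big)^\ell\to0. \tag{5.7}
$$

*Step 4: separation.* By (A.3) and a union bound, with probability tending to one we have $L(x_j,x_i)\ge-\lambda$ for all distinct $i,j\in I$. On this event, $L(x_j,x_i)\ge L_0(x_j,x_i)$. Define
$$
f=u+\sum_{j\in I}\omega_j^{(2)}r(t_j)\,b(x_j).
$$
By (5.5) and (5.7), with probability tending to one, every $i$ with $\omega_i^{(2)}=1$ satisfies
$$
\langle a_i,f\rangle\ge t_i+r(t_i)+F(x_i)\ge\tau/16>0 .
$$
By (2.1), the number of these indices is binomial with mean at least $\alpha(1-6\varepsilon)D\ge N+D/(4\ell)$. It exceeds $N$ with probability tending to one. Given $\gamma$, the corresponding points are independent with law $\mu$, and the theorem follows. ∎

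### 5.8. Proof of Theorem 3

The translations of the cube give (A.1). By Theorems 1 and 2, it suffices to verify (A.2) and (A.3).

*Case 1: $k\le n/200$.* Here $D\ge\max(n,200^k)$. The inequality of Bonami (1970) states that $\|f\|_p\le(p-1)^{k/2}\|f\|_2$ for polynomials of degree at most $k$ and $p\ge2$. With $p=4$ it gives $\kappa\le9^k/D\le D^{-1/2}$.

Take $L=K/D$, so that $D\int L^2d\mu=1$. With $p=6$,
$$
\mathbb P\{|L(X_1,X_2)|>\ell^{-Q}\}\le\ell^{6Q}125^kD^{-3}\le\ell^{6Q}D^{-2.08}=o(D^{-2}).
$$

*Case 2: $k>n/200$.* Put $\delta=k/n$, and let $H$ be the binary entropy function in natural units. Then $\ell\le n$, $\ell$ is of order $n$, and $D\ge e^{nH(\delta)}/(n+1)$.

Let $R(E)$ count the ordered pairs of nonempty sets of size at most $k$ whose symmetric difference is $E$. We have
$$
\kappa=D^{-3}\sum_ER(E)^2,\qquad R(E)\le D,\qquad \sum_ER(E)=D^2 .
$$
The sets with $|E|\le n/400$ contribute at most $e^{nH(1/400)}/D$ to $\kappa$, which is exponentially small. For the other sets, put $\vartheta=\delta/(1-\delta)<1$. Then
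$$
R(E)\le\sum_{A\subset[n]}\vartheta^{(|A|+|A\triangle E|)/2-k}=e^{nH(\delta)}\{4\delta(1-\delta)\}^{|E|/2}\le(n+1)D\,n^{-C_0^2/200},
$$
because $4\delta(1-\delta)\le e^{-(1-2\delta)^2}$ and $(1-2\delta)^2\ge4C_0^2(\log n)/n$. Thus (A.2) holds when $C_0$ is large.

For (A.3), let $j$ be the even member of $\{k-1,k\}$, and set
$$
L(x,y)=\binom nj^{-1}\sum_{|A|=j}x^Ay^A .
$$
Then $L(x,x)=1$ and $D\int L^2d\mu=D/\binom nj\le200k\le\ell^2$.

If $x$ and $y$ differ on a set $E$ of size $d$, then $L(x,y)=P(d):=\mathbb E(-1)^{|A\cap E|}$, where $A$ is a uniform $j$-set. Since $j$ is even, $P(n-d)=P(d)$. It therefore suffices to bound $P(d)$ from below for $d\le n/2$.

Put $c=(n-2j)/(2n)$, so that $c^2n\ge C_0^2\log n$. We have $P(0)=1$, $P(1)=2c$ and the Krawtchouk recurrence
$$
(n-d)P(d+1)=2cn\,P(d)-d\,P(d-1).
$$
If $P(d)\ge cP(d-1)>0$ and $d\le c^2n$, the right side is at least $cnP(d)$. By induction, $P(d)>0$ for all $d\le c^2n$.

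For $c^2n<d\le n/2$, pair the elements of $E$ with $d$ distinct elements outside $E$. Call a pair *split* if exactly one of its elements lies in $A$. Swapping the first split pair preserves $|A|$ and reverses the sign $(-1)^{|A\cap E|}$. Hence $|P(d)|$ is at most the probability that no pair is split.

If elements are included independently with probability $j/n$, each pair is split with probability at least $1/200$, and $|A|=j$ has probability at least $1/(n+1)$. Therefore
$$
|P(d)|\le(n+1)e^{-d/200}\le(n+1)n^{-C_0^2/200}.
$$
For large $C_0$, it follows that $L\ge-\ell^{-Q}$ everywhere. This verifies (A.3). ∎

## References

Austrin, P. and Håstad, J. (2011). Randomly supported independence and resistance. *SIAM J. Comput.* **40** 1–27.

Austrin, P. and Mossel, E. (2009). Approximation resistant predicates from pairwise independence. *Comput. Complexity* **18** 249–271.

Bonami, A. (1970). Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* **20** 335–402.

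Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields* **143** 1–40.

Cohen, M. B. and Peng, R. (2015). $\ell_p$ row sampling by Lewis weights. In *Proc. 47th ACM STOC*.

Duoandikoetxea, J. (1987). Reverse Hölder inequalities for spherical harmonics. *Proc. Amer. Math. Soc.* **101** 487–491.

El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA* **110** 14557–14562.

Hayakawa, S. (2021). Monte Carlo cubature construction. *Jpn. J. Ind. Appl. Math.* **38** 561–577.

Hayakawa, S., Lyons, T. and Oberhauser, H. (2023). Estimating the probability that a given vector is in the convex hull of a random sample. *Probab. Theory Related Fields* **185** 705–746.

Hayakawa, S., Oberhauser, H. and Lyons, T. (2023). Hypercontractivity meets random convex hulls: Analysis of randomized multivariate cubatures. *Proc. R. Soc. A* **479**. arXiv:2210.05787.

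Koehler, F. and Sohn, Y. (2026). Universality and sharp thresholds for ellipsoid fitting. arXiv:2608.27372.

Kothari, P. K., Mori, R., O'Donnell, R. and Witmer, D. (2017). Sum of squares lower bounds for refuting any CSP. In *Proc. 49th ACM STOC*.

Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer, Berlin.

Mendelson, S. (2015). Learning without concentration. *J. ACM* **62** Art. 21.

Montanari, A. and Saeed, B. (2022). Universality of empirical risk minimization. arXiv:2202.08832.

Owen, A. B. (2001). *Empirical Likelihood*. Chapman & Hall/CRC, Boca Raton.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. **1206** 167–241. Springer, Berlin.

Talagrand, M. (1990). Embedding subspaces of $L_1$ into $\ell_1^N$. *Proc. Amer. Math. Soc.* **108** 363–369.

Tikhomirov, K. (2023). On the probability that the convex hull of random points contains the origin. arXiv:2304.13133.

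Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.

Wagner, U. and Welzl, E. (2001). A continuous analogue of the upper bound theorem. *Discrete Comput. Geom.* **26** 205–219.

Wendel, J. G. (1962). A problem in geometric probability. *Math. Scand.* **11** 109–111.
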